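\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{note}[theorem]{Note}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\tT}{\tilde{\mathcal T}}
\newcommand{\Cone}{\mathcal C}
\newcommand{\bM}{\boldsymbol M}
\newcommand{\bN}{\boldsymbol N}
\newcommand{\eps}{\varepsilon}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[Virasoro characters as single Nahm sums]
{Minimal model Virasoro characters\\ as single Nahm sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every minimal model Virasoro character $\chi^{p,p'}_{r,s}$ is expressed as one
explicit positive multiple sum, whose quadratic form depends only on $p$ and
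$p'$. No Gaussian polynomials, parity restrictions, trees or recursion occur,
but some $q$-factorials are in base $q^p$ or $q^{2p}$. It follows that all the
characters of a model are Nahm sums in base $q^p$ for one positive definite
matrix.

The summand has $\lfloor p/2\rfloor+\lfloor p'/2\rfloor-2$ factors. When $p$ and
$p'$ are odd primes, we prove that this is the least possible number in a wide
class of fermionic forms, in which Gaussian polynomials and arbitrary bases are
permitted. If also $p<p'$ and $p'\not\equiv\pm1\pmod p$, we prove that the
quadratic form and $\boldsymbol{mn}$-system of Welsh's expressions can give a
single fundamental fermionic form only at Takahashi labels.
\end{abstract}

\maketitle

\section{Prologue}

\subsection{Introduction}

The irreducible Virasoro modules of the minimal model $\mathcal M^{p,p'}$, with
$p,p'\ge2$ coprime, are labelled by $1\le r<p$ and $1\le s<p'$. Their normalised
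characters are \cite{rocha}
\begin{equation}\label{BosEq}
\chi^{p,p'}_{r,s}=\frac1{(q)_\infty}\sum_{j\in\Z}
\left(q^{j^2pp'+j(p'r-ps)}-q^{(jp+r)(jp'+s)}\right).
\end{equation}
Throughout, $0<q<1$, $(a)_n=(a;q)_n=\prod_{i=0}^{n-1}(1-aq^i)$ and
$(a,b;q)_n=(a;q)_n(b;q)_n$, and $1/(q;q)_n=0$ for $n<0$. We do not assume that
$p<p'$, and we let \eqref{BosEq} define $\chi^{p,p'}_{r,s}$ also when $p$ and
$p'$ are not coprime. The symmetries
\begin{equation}\label{SymEq}
\chi^{p,p'}_{r,s}=\chi^{p',p}_{s,r}=\chi^{p,p'}_{p-r,p'-s}
\end{equation}
follow by changing the summation variable.

A fermionic expression for \eqref{BosEq} is a $q$-hypergeometric multiple sum
with no minus signs. The model example is the Andrews--Gordon identity
\cite{andrews}. It gives each character of $\mathcal M^{2,p'}$ as a single sum,
and the label enters only through the linear term of the exponent. Kedem,
Klassen, McCoy and Melzer \cite{kkmm} found sums for further models by admitting
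Gaussian polynomials. Berkovich and McCoy \cite{bm} treated all $p,p'$ for labels
taken from the Takahashi lengths of the continued fraction of $p'/p$. Their
expressions were proved and extended by Berkovich, McCoy and Schilling
\cite{bms}.

All labels were first reached by Welsh \cite{welsh}. His theorem gives
$\chi^{p,p'}_{r,s}$ as a sum of fundamental fermionic forms, one for each pair of
leaves of two trees. For some labels a character of a smaller model must be
added, and expanded in its turn. In this way $\chi^{51,118}_{27,61}$ requires
thirty-one forms. Later work includes single sums for certain combinations of
characters when $p=3,4$ \cite{ffw}, and Nahm-like expressions obtained on
physical grounds from torus knot complements \cite{gps}.

Here we replace Welsh's expression by one sum, with one quadratic form for all
$r$ and $s$. Two prices are paid. The first is that bases other than $q$ appear.
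The second is that the number of summation variables is about $(p+p')/2$, whereas
Welsh needs about as many as the sum of the partial quotients of $p'/p$. We prove
that, for prime $p$ and $p'$, the second price is unavoidable, and that the
number of factors in our summand is exactly the minimum.

The construction starts from the familiar fact that the numerator of
\eqref{BosEq} is a specialised Weyl--Kac numerator for
$\widehat{\mathfrak{sl}}_2$ (see \cite{mukhin} for its use in factorising sums of
characters). Dividing by the Weyl--Kac denominator leaves an Andrews--Gordon
product, and an affine character to which the formula of Lepowsky--Primc
\cite{lp} and Feigin--Stoyanovsky \cite{fs} applies. To attain the minimum, we
double the base and so halve the length of that formula. The tool for this is the
Bailey lattice of Agarwal, Andrews and Bressoud \cite{aab}, in the bilateral
forms due to Schlosser \cite{schlosser} and to Dousse, Jouhet and Konan
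\cite{djk}.

The lower bound uses the saddle point method for fermionic sums
\cite{kkmm,zagier,vz}. It is known from that method that changing the linear term
of a Nahm sum multiplies the leading asymptotics by a monomial in the saddle
point. We extend this to all the sums considered here, and combine it with the
multiplicative independence of cyclotomic units.

\subsection{Structure of this paper}

The expressions are stated in Sections \ref{ExprSec} and \ref{NahmSec}, and the
results on their size in Section \ref{FrameSec}. Sections \ref{BilatSec} and
\ref{GenSec} prove the expressions. Sections \ref{LimitSec} and \ref{CountSec}
prove the lower bounds. Section \ref{DiscSec} lists what remains open, and
Appendix \ref{ExSec} contains examples.

\subsection{Fermionic character expressions}\label{ExprSec}

Since $\mathcal M^{2,p'}$ is covered by \cite{andrews}, we assume from now on
that $p,p'\ge3$.

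Set $h=\lfloor p/2\rfloor-1$ and $\bar r=\min\{r,p-r\}$. Let $e=1$ if $p$ is odd
and $e=2$ if $p$ is even. For $\bM\in\Z^h$, define
\begin{equation}
G_r(\bM)=\frac{q^{M_1^2+\cdots+M_h^2+M_{\bar r}+\cdots+M_h}}
{(q)_{M_1-M_2}\cdots(q)_{M_{h-1}-M_h}\,(q^e;q^e)_{M_h}}.
\end{equation}
When $p=3$ there is no variable $\bM$, and $G_r=1$. The identities of Andrews
\cite{andrews} for odd $p$, and of Bressoud \cite{bressoud} for even $p$, state
that
\begin{equation}\label{AGEq}
\sum_{\bM\in\Z^h}G_r(\bM)=\frac{(q^r,q^{p-r},q^p;q^p)_\infty}{(q)_\infty}.
\end{equation}

In a minimal model at least one of $p,p'$ is odd. By \eqref{SymEq}, we may
arrange first that $p'$ is odd and then that $s$ is even. The next theorem
therefore covers every character.

\begin{theorem}\label{MainThrm}
Let $p'=2k+3$ and let $s$ be even. If $k\ge1$ then
\begin{equation}\label{MainEq}
\begin{split}
\chi^{p,p'}_{r,s}={}&\frac{(-q^r,-q^{2p-r};q^{2p})_\infty}{(q^p;q^p)_\infty}
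\sum_{\bM\in\Z^h}\sum_{\bN\in\Z^k}G_r(\bM)\,(-q^{p+r+2pN_k};q^{2p})_\infty\\
&\times\frac{q^{2p(N_1^2+\cdots+N_k^2-N_1-\cdots-N_{s/2-1})+2r(N_1+\cdots+N_k)}}
{(q^{2p};q^{2p})_{N_1-N_2}\cdots(q^{2p};q^{2p})_{N_{k-1}-N_k}}.
\end{split}
\end{equation}
If $k=0$ then
\begin{equation}\label{ThreeEq}
\chi^{p,3}_{r,2}=(-q^r,-q^{2p-r};q^{2p})_\infty\,(-q^p;q^p)_\infty
\sum_{\bM\in\Z^h}G_r(\bM).
\end{equation}
\end{theorem}

The number $h+k$ of summation variables equals the number of $q$-factorials in
the summand. We denote it by
\begin{equation}
D=\lfloor p/2\rfloor+\lfloor p'/2\rfloor-2.
\end{equation}

There is also a longer expression which needs no assumption on parities. For all
$p,p'\ge3$ and all $r,s$, and with $k=p'-2$ in this case,
\begin{equation}\label{LongEq}
\chi^{p,p'}_{r,s}=\sum_{\bM\in\Z^h}\sum_{\bN\in\Z^k}
\frac{G_r(\bM)\,q^{p(N_1^2+\cdots+N_k^2-N_1-\cdots-N_{s-1})+r(N_1+\cdots+N_k)}}
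{(q^p;q^p)_\infty\,(q^p;q^p)_{N_1-N_2}\cdots(q^p;q^p)_{N_{k-1}-N_k}}.
\end{equation}
Neither expression requires $p$ and $p'$ to be coprime.

\subsection{Nahm sums}\label{NahmSec}

Let $Q$ be a positive definite rational quadratic form in $d$ variables, let
$B\in\Q^d$ and let $b\in\Z_{>0}^d$. The \emph{generalised Nahm sum} of rank $d$
with these data is (cf.\ \cite{mizuno})
\begin{equation}
f_{Q,B,b}(q)=\sum_{n\in\Z_{\ge0}^d}
\frac{q^{Q(n)+B\cdot n}}{(q^{b_1};q^{b_1})_{n_1}\cdots(q^{b_d};q^{b_d})_{n_d}}.
\end{equation}
It is an ordinary Nahm sum \cite{zagier} if each $b_i=1$.

\begin{theorem}\label{NahmThrm}
1. If $p$ and $p'$ are coprime, there are $Q$ and $b$, of rank at most $D+4$ and
depending only on $p$ and $p'$, such that each $\chi^{p,p'}_{r,s}$ equals
$f_{Q,B,b}$ for some $B$.

2. For all $p,p'\ge3$, the same holds with $b=(p,\ldots,p)$ if the bound on the
rank is dropped. Thus the series $\chi^{p,p'}_{r,s}(q^{1/p})$ are ordinary Nahm
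sums with a common matrix.
\end{theorem}

\subsection{Frames and their size}\label{FrameSec}

In order to state a lower bound, we specify the data that a family of fermionic
forms has in common. A \emph{frame} of \emph{size} $K$ consists of a rational
quadratic form $Q$ on $\R^d$, linear forms $\ell_1,\ldots,\ell_K$ on $\R^d$ with
integer coefficients, and a product $\Phi(m_1,\ldots,m_K)$. Each $m_i$ occurs in
exactly one factor of $\Phi$, and each factor has one of the types
\begin{equation}
\text{(F)}\ \ \frac1{(q^b;q^b)_{m_i}},\qquad
\text{(G)}\ \ \gauss{m_i+m_{i'}}{m_i}_{q^b},\qquad
\text{(E)}\ \ (-q^{bm_i};q^b)_\infty.
\end{equation}
The positive integer $b=b_i$ may vary from factor to factor, and the Gaussian
polynomial (G) is zero unless $m_i,m_{i'}\ge0$. Let $I$ be the set of indices
that occur in factors of type (F) or (G). The \emph{members} of the frame are the
series
\begin{equation}\label{MemberEq}
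F_{B,u}(q)=\sum_{x\in\Z^d}q^{Q(x)+B\cdot x}\,
\Phi\bigl(\ell_1(x)+u_1,\ldots,\ell_K(x)+u_K\bigr),
\end{equation}
where $B\in\Q^d$, $u\in\Q^K$, and $u_i\in\Z$ for $i\in I$. Parity restrictions
are included in this definition: after an affine change of variables, the choice
of residue class affects only $B$, $u$ and an overall power of $q$.

Let $\Cone$ be the cone on which $\ell_i\ge0$ for all $i\in I$. We say that the
frame is \emph{regular} if:
\begin{enumerate}
\item[(R1)] $Q-\frac12\sum_{i\notin I}b_i\ell_i^2$ is positive definite;
\item[(R2)] there is a point at which $\ell_i>0$ for all $i\in I$;
\item[(R3)] at each point of $\Cone$ where some $\ell_i$ with $i\in I$ vanishes,
either a form of type (F) vanishes, or exactly one of the two forms of some
factor of type (G) vanishes.
\end{enumerate}
Some such conditions are needed, because a variable confined to $\{0,1\}$ can
disguise two sums as one. The frame of any generalised Nahm sum is regular, with
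size equal to its rank. Welsh's forms also lie in a regular frame
(Lemma \ref{WelshLem}).

We write $f\sim g$ if $f/g\to1$ as $q\to1^-$. A frame \emph{represents}
$\mathcal M^{p,p'}$ if there is a positive function $\Pi(q)$ such that, for every
$r$ and $s$, we have $\chi^{p,p'}_{r,s}\sim\Pi\,F_{B,u}$ for some member
$F_{B,u}$. This is much weaker than asking for equality.

\begin{theorem}\label{SizeThrm}
Let $p,p'\ge3$ be coprime, and let $\varphi$ be Euler's function.

1. Theorem \ref{MainThrm} gives a regular frame of size $D$ that represents
$\mathcal M^{p,p'}$.

2. Every regular frame that represents $\mathcal M^{p,p'}$ has size at least
$\frac12(\varphi(p)+\varphi(p'))-2$.

3. If $p$ and $p'$ are prime, the least size is exactly $D=\frac12(p+p')-3$. The
least rank for which the conclusion of Theorem \ref{NahmThrm}(1) holds is then
between $D+1$ and $D+4$.
\end{theorem}

The same argument shows that Welsh's sum of several forms cannot be collapsed
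inside his own frame. As in \cite{welsh}, let $\T$ and $\tT$ be the sets of
Takahashi lengths and truncated Takahashi lengths of $p'/p$, and let
$\T'=p'-\T$ and $\tT'=p-\tT$.

\begin{theorem}\label{TakThrm}
Let $p<p'$ be primes with $p'\not\equiv\pm1\pmod p$. Then
$\chi^{p,p'}_{r,s}\sim F_{B,u}$ for some member of Welsh's frame if and only if
$r\in\tT\cup\tT'$ and $s\in\T\cup\T'$.
\end{theorem}

\section{Bilateral sums}\label{BilatSec}

\subsection{Outline of proof}

Define
\begin{equation}
W_{p',s}(z,v)=\sum_{j\in\Z}z^{p'j}v^{p'j^2-sj}\bigl(1-(zv^{2j})^s\bigr).
\end{equation}
The sum in \eqref{BosEq} is $W_{p',s}(q^r,q^p)$. Hence \eqref{AGEq} gives
\begin{equation}\label{FactorEq}
\chi^{p,p'}_{r,s}=\frac{W_{p',s}(z,v)}{(z,v/z,v;v)_\infty}
\sum_{\bM\in\Z^h}G_r(\bM),\qquad z=q^r,\quad v=q^p.
\end{equation}
It remains to expand the first factor positively, and this can be done for
arbitrary $z>0$. We work in base $q$ in this section, and change the base in
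Section \ref{GenSec}.

The identities below belong to the known theory of the Bailey lattice.
Lemma \ref{LatticeLem} is \cite[Corollary~2.2]{djk}, and multilateral
transformations with further parameters are given in \cite{schlosser}. We include
short proofs, which also settle convergence.

\subsection{The Bailey lattice}

For $a>0$, $k\ge1$, $0\le i\le k$, $\bN\in\Z^k$ and $n\in\Z$, set
\[
\omega_{k,i}(\bN;a)=
\frac{a^{N_1+\cdots+N_k}\,q^{N_1^2+\cdots+N_k^2-N_1-\cdots-N_i}}
{(q)_{N_1-N_2}\cdots(q)_{N_{k-1}-N_k}},
\qquad
\phi_n(a)=\frac{(aq^{n+1})_\infty}{(q)_n}.
\]

\begin{lemma}\label{KernelLem}
$\displaystyle(1-a)\sum_{\bN\in\Z^k}\omega_{k,i}(\bN;a)\,\phi_{N_k}(a)=1-a^{i+1}$.
\end{lemma}

\begin{proof}
For sequences supported on $n\ge0$, define
$(T_af)_n=\sum_{m}a^mq^{m^2}f_m/(q)_{n-m}$. A limit of the $q$-Chu--Vandermonde
sum \cite[(II.7)]{gr} is
\[
\sum_{m=0}^n\gauss nm_q\frac{a^mq^{m^2}}{(aq)_m}=\frac1{(aq)_n}.
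\]
This says that $T_a\phi(a)=\phi(a)$, for all $a$ by continuity. Put
$\psi_n=\phi_{n-1}(aq)$. Since $(a/q)^mq^{m^2}=a\,(aq)^{m-1}q^{(m-1)^2}$, we also
have $T_{a/q}\psi=a\psi$.

Now $\phi_n(a/q)=(1-aq^n)\phi_n(a)$ and $\psi_n=(1-q^n)\phi_n(a)$. Therefore
$(1-a)\phi(a)=\phi(a/q)-a\psi$, and so
\[
(1-a)\,T_{a/q}^{\,i}\,T_a^{\,k-i}\phi(a)=\phi(a/q)-a^{i+1}\psi.
\]
The $n$th term on the left is
$(1-a)\sum_{\bN}\omega_{k,i}(\bN;a)\phi_{N_k}(a)/(q)_{n-N_1}$. Let $n\to\infty$,
using dominated convergence, and multiply by $(q)_\infty$.
\end{proof}

For $\kappa\in\{\frac32,2\}$, set $c_j(a)=a^{\kappa j}q^{\kappa j^2-j}$ and
\begin{equation}\label{BetaEq}
\beta_n(a)=\sum_{j\le n}(1-aq^{2j})\,c_j(a)\,
\frac{(aq^{n+j+1})_\infty}{(q)_{n-j}}\qquad(n\in\Z).
\end{equation}

\begin{lemma}\label{LatticeLem}
For $k\ge1$ and $0\le i\le k$,
\[
\sum_{\bN\in\Z^k}\omega_{k,i}(\bN;a)\,\beta_{N_k}(a)
=\sum_{j\in\Z}a^{(k+\kappa)j}q^{(k+\kappa)j^2-(i+1)j}
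\bigl(1-(aq^{2j})^{i+1}\bigr).
\]
\end{lemma}

\begin{proof}
Insert \eqref{BetaEq} on the left. There is a constant $C=C(a,q)$ such that
$|(aq^{m+1})_\infty|\le C^{1+|m|}q^{-m^2/2}$ for all $m\in\Z$. Also,
\[
N_k^2+\tfrac32j^2-\tfrac12(N_k+j)^2=\tfrac12(N_k-j)^2+\tfrac12j^2
\]
is positive definite. Thus the sum over $\bN$ and $j$ converges absolutely. Fix
$j$ and add $j$ to each component of $\bN$. The sum over $\bN$ becomes
\[
c_j(a)\,a^{kj}q^{kj^2-ij}\,(1-aq^{2j})
\sum_{\bN}\omega_{k,i}(\bN;aq^{2j})\,\phi_{N_k}(aq^{2j}),
\]
which Lemma \ref{KernelLem} evaluates.
\end{proof}

\subsection{Two seeds}

Write $\theta(y)=(y,q/y;q)_\infty$, so that
\begin{equation}\label{ThetaEq}
\theta(yq^m)=(-y)^{-m}q^{-m(m-1)/2}\,\theta(y)\qquad(m\in\Z).
\end{equation}

\begin{lemma}\label{SeedLem}
Let $w=\sqrt{aq}$. Then, for all $n\in\Z$,
\[
\beta_n(a)=
\begin{cases}
\theta(a)&\text{if }\kappa=2;\\[1mm]
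(-wq^n)_\infty\,\theta(a)/\theta(-w)&\text{if }\kappa=\frac32.
\end{cases}
\]
\end{lemma}

\begin{proof}
First let $n=0$. By continuity we may assume that $a\ne1$. Put $j=-l$ and $y=1/a$
in \eqref{BetaEq}, and use
\[
(aq^{1-l})_\infty=(aq)_\infty(-a)^lq^{-l(l-1)/2}(y)_l,\qquad
1-aq^{-2l}=(1-a)q^{-2l}\,\frac{1-yq^{2l}}{1-y}.
\]
This gives
\begin{equation}\label{BetaZeroEq}
\beta_0(a)=(a)_\infty\sum_{l\ge0}\frac{1-yq^{2l}}{1-y}\,\frac{(y)_l}{(q)_l}\,
(-1)^l\,y^{(\kappa-1)l}\,q^{(\kappa-\frac12)l^2-\frac12l}.
\end{equation}
Letting two parameters tend to infinity in Rogers' ${}_6\phi_5$ sum
\cite[(II.20)]{gr} yields
\[
\sum_{l\ge0}\frac{1-yq^{2l}}{1-y}\,\frac{(y)_l(c)_l}{(q)_l(yq/c)_l}
\Bigl(\frac yc\Bigr)^lq^{l^2}=\frac{(yq)_\infty}{(yq/c)_\infty}.
\]
The sum in \eqref{BetaZeroEq} is the case $c\to\infty$ if $\kappa=2$, and the
case $c=-\sqrt{yq}=-q/w$ if $\kappa=\frac32$. Therefore $\beta_0(a)$ is
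$\theta(a)$ or $\theta(a)/(-q/w)_\infty$ respectively, as claimed.

For general $n$, we have $c_{n+j}(a)=c_n(a)c_j(aq^{2n})$, and hence
$\beta_n(a)=c_n(a)\beta_0(aq^{2n})$. By \eqref{ThetaEq},
\[
\theta(aq^{2n})=a^{-2n}q^{n-2n^2}\theta(a),\qquad
\theta(-wq^n)=a^{-n/2}q^{-n^2/2}\theta(-w).
\]
In both cases these powers of $a$ and $q$ cancel $c_n(a)$.
\end{proof}

Combining Lemmas \ref{LatticeLem} and \ref{SeedLem} gives the following. The
first identity is the character formula of \cite{lp,fs}.

\begin{corollary}\label{WCor}
For $k\ge1$, $0\le i\le k$ and $w=\sqrt{aq}$,
\begin{align}
W_{k+2,\,i+1}(a,q)&=\theta(a)\sum_{\bN\in\Z^k}\omega_{k,i}(\bN;a),
\label{WOneEq}\\
W_{2k+3,\,2i+2}(\sqrt a,\sqrt q)&=\frac{\theta(a)}{\theta(-w)}
\sum_{\bN\in\Z^k}\omega_{k,i}(\bN;a)\,(-wq^{N_k})_\infty.
\label{WTwoEq}
\end{align}
\end{corollary}

\section{Generating the fermionic expressions}\label{GenSec}

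\subsection{Specialising the parameters}

Let $z=q^r$ and $v=q^p$. In \eqref{WOneEq}, replace $(a,q)$ by $(z,v)$ and take
$k=p'-2$ and $i=s-1$. Substitution into \eqref{FactorEq} proves \eqref{LongEq}.

\begin{proof}[Proof of Theorem \ref{MainThrm}]
Let $k\ge1$. In \eqref{WTwoEq}, replace $(a,q)$ by $(z^2,v^2)$, so that $w=zv$.
Take $i=s/2-1$, which lies between $0$ and $k$ because $2\le s\le2k+2$. Since
\[
(z^2,v^2/z^2;v^2)_\infty
=(z,v/z;v)_\infty\,(-z,-zv,-v/z,-v^2/z;v^2)_\infty,
\]
the prefactor $\theta(a)/\theta(-w)$ becomes
$(z,v/z;v)_\infty(-z,-v^2/z;v^2)_\infty$. Its first product cancels against the
denominator in \eqref{FactorEq}, and \eqref{MainEq} results.

For $p'=3$ and $s=2$, the sum over $\bN$ in \eqref{LongEq} is
$\sum_{N\in\Z}z^Nv^{N^2-N}$. By the triple product identity, it equals
$(-z,-v^2/z,v^2;v^2)_\infty$. This gives \eqref{ThreeEq}.
\end{proof}

\subsection{Removing the infinite products}

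We use Euler's identity and the Durfee rectangle identity, the latter valid for
each $N\in\Z$:
\begin{equation}\label{EulerEq}
(-y;q)_\infty=\sum_{m\ge0}\frac{y^mq^{m(m-1)/2}}{(q)_m},\qquad
\frac1{(q)_\infty}=\sum_{\substack{g,g'\ge0\\ g-g'=N}}
\frac{q^{gg'}}{(q)_g(q)_{g'}}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{NahmThrm}]
1. By \eqref{SymEq}, we may take $p'$ odd and $s$ even. In \eqref{MainEq}, expand
the three infinite products of base $q^{2p}$ by Euler's identity. Use variables
$m_1,m_2$ for the two in the prefactor, and $m_3$ for the one in the summand.
Expand $1/(q^p;q^p)_\infty$ by the Durfee identity with $g-g'=N_k$.

The variables are now the $h$ numbers $M_1-M_2,\ldots,M_{h-1}-M_h,M_h$, the $k-1$
numbers $N_j-N_{j+1}$, and $g,g',m_1,m_2,m_3$. These $D+4$ variables run
independently over $\Z_{\ge0}$, and each carries one $q$-factorial in the
denominator. The exponent has no constant term, and its quadratic part is
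\[
\sum_{j=1}^hM_j^2+p\Bigl(2\sum_{j=1}^{k-1}N_j^2+g^2-gg'+g'^2
+m_1^2+m_2^2+(m_3+N_k)^2\Bigr).
\]
This is positive definite and does not involve $r$ or $s$. For $p'=3$, applying
Euler's identity to the three products in \eqref{ThreeEq} gives rank $D+3$.

2. Apply the Durfee identity to \eqref{LongEq} in the same way. The result is a
generalised Nahm sum with the positive definite quadratic form
\[
\sum_{j=1}^hM_j^2+p\Bigl(\sum_{j=1}^{k-1}N_j^2+g^2-gg'+g'^2\Bigr).
\]
Each $b_i$ is $1$, $e$ or $p$, and so divides $p$. For an integer $c\ge1$,
comparing coefficients of $y^n$ in
$(-y;q)_\infty=\prod_{l=1}^c(-yq^{l-1};q^c)_\infty$ gives
\[
\frac1{(q)_n}=\sum_{n_1+\cdots+n_c=n}q^{-n(n-1)/2}
\prod_{l=1}^c\frac{q^{cn_l(n_l-1)/2+(l-1)n_l}}{(q^c;q^c)_{n_l}}.
\]
The quadratic part of this exponent is $\frac12\sum_{l<l'}(n_l-n_{l'})^2$. It is
non-negative, and is positive definite on the hyperplane $\sum_ln_l=0$. Hence
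substituting this identity into a generalised Nahm sum preserves positive
definiteness. Apply it to the $i$th factorial, with $q$ replaced by $q^{b_i}$ and
$c=p/b_i$, for each $i$. All the factorials then have base $q^p$.
\end{proof}

\section{The limit $q\to1$}\label{LimitSec}

Throughout this section, $q=e^{-\eps}$ with $\eps\to0^+$.

\subsection{The characters}

\begin{lemma}\label{CharLem}
With $P=pp'$,
\[
\chi^{p,p'}_{r,s}\sim\frac4{(q)_\infty}\sqrt{\frac\pi{P\eps}}\;
e^{-\pi^2/P\eps}\,\sin\frac{\pi r}p\,\sin\frac{\pi s}{p'}.
\]
\end{lemma}

\begin{proof}
Let $\Theta_a=\sum_{j\in\Z}q^{(2Pj+a)^2/4P}$. Up to a fixed power of $q$, the sum
in \eqref{BosEq} is $\Theta_{p'r-ps}-\Theta_{p'r+ps}$. By Poisson summation,
$\Theta_a=\sqrt{\pi/P\eps}\,\sum_{j\in\Z}e^{-\pi^2j^2/P\eps}\cos(\pi ja/P)$. The
difference is therefore
\[
4\sqrt{\frac\pi{P\eps}}\,\sum_{j\ge1}e^{-\pi^2j^2/P\eps}
\sin\frac{\pi jr}p\,\sin\frac{\pi js}{p'},
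\]
in which the term $j=1$ dominates.
\end{proof}

\subsection{The saddle point of a frame}

Fix a regular frame. Define
\[
\Lambda(y)=-\int_0^y\log(1-e^{-x})\,dx\quad(y\ge0),\qquad
\Gamma(y)=\int_y^\infty\log(1+e^{-x})\,dx\quad(y\in\R),
\]
and set $\Lambda(y)=0$ for $y<0$. Then $\Lambda$ is bounded and uniformly
continuous, and $\Gamma(y)-y^2/2$ is bounded above. To factors of types (F), (G)
and (E), attach respectively the functions
\[
\frac{\Lambda(by_i)}b,\qquad
\frac{\Lambda(by_i)+\Lambda(by_{i'})-\Lambda(by_i+by_{i'})}b,\qquad
\frac{\Gamma(by_i)}b.
\]
Let $\Sigma(y_1,\ldots,y_K)$ be their sum over all factors, and set
\[
S(x)=-Q(x)+\Sigma(\ell_1(x),\ldots,\ell_K(x))\qquad(x\in\R^d).
\]
This function is continuous. By (R1), there are $C,c>0$ such that
\begin{equation}\label{DecayEq}
S(x)\le C-c|x|^2\qquad(x\in\R^d).
\end{equation}

\begin{lemma}\label{SaddleLem}
The maximum of $S$ on $\Cone$ is attained at a unique point $\xi$, and
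$\ell_i(\xi)>0$ for all $i\in I$.
\end{lemma}

\begin{proof}
The maximum exists by \eqref{DecayEq}. For uniqueness we show strict concavity.
The terms of type (F) are concave because $\Lambda''(y)=-1/(e^y-1)$. For type
(G), let $\alpha$, $\alpha'$ and $\gamma$ be the values of $-\Lambda''$ at $y$,
$y'$ and $y+y'$, where $y,y'>0$. They satisfy
$\alpha\alpha'=\gamma(\alpha+\alpha'+1)$. The Hessian of
$\Lambda(y)+\Lambda(y')-\Lambda(y+y')$ is
\[
\begin{pmatrix}\gamma-\alpha&\gamma\\ \gamma&\gamma-\alpha'\end{pmatrix}.
\]
It has negative diagonal entries and determinant $\gamma>0$, so these terms are
concave. Finally $\Gamma''<1$, so $\Gamma(by)/b-by^2/2$ is concave. Together with
(R1), these facts show that $S$ is strictly concave on $\Cone$.

Suppose that $\ell_i(\xi)=0$ for some $i\in I$. Let $\zeta$ be a point as in
(R2), and differentiate $S(\xi+\tau\zeta)$ at small $\tau>0$. The contributions
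of $Q$ and of the terms of type (E) are bounded. Those of types (F) and (G) are
positive, because $\Lambda'$ is positive and decreasing on $(0,\infty)$. Since
$\Lambda'(0^+)=+\infty$, condition (R3) makes at least one of them tend to
$+\infty$ as $\tau\to0$. Thus $S$ initially increases along this ray in $\Cone$,
which is a contradiction.
\end{proof}

\subsection{Comparing members}

\begin{lemma}\label{RatioLem}
For a regular frame of size $K$, there is a $\Q$-linear map
$\lambda:\Q^d\times\Q^K\to\R$ such that each member satisfies
\[
F_{B,u}\sim e^{\lambda(B,u)}F_{0,0}.
\]
The image $V$ of $\lambda$ has dimension at most $K$ over $\Q$.
\end{lemma}

\begin{proof}
Let $w_{B,u}(x)$ be the summand in \eqref{MemberEq}. It is positive if
$\ell_i(x)+u_i\ge0$ for all $i\in I$, and is zero otherwise.

We first locate the terms that matter. Comparing sums of monotone functions with
integrals gives
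\begin{align*}
-\eps\log(q^b;q^b)_m&=\Lambda(b\eps m)/b+O(\Lambda(b\eps))&&(m\ge0),\\
\eps\log(-q^{bm};q^b)_\infty&=\Gamma(b\eps m)/b+O\bigl(\eps(1+|\eps m|)\bigr)
&&(m\in\R),
\end{align*}
uniformly in $m$. Using the uniform continuity of $\Lambda$, and
$|\Gamma'(y)|\le1+|y|$, we deduce that
\begin{equation}\label{TermEq}
\eps\log w_{B,u}(x)=S(\eps x)+o(1)\,(1+|\eps x|),
\end{equation}
uniformly over the non-zero terms.

Fix $\delta>0$. There is $\eta>0$ such that, for small $\eps$, each non-zero term
with $|\eps x-\xi|\ge\delta$ has
\[
S(\eps x)\le S(\xi)-\eta\,(1+|\eps x|^2).
\]
For large $|\eps x|$ this follows from \eqref{DecayEq}. For bounded $|\eps x|$ it
follows from Lemma \ref{SaddleLem} and compactness, because every limit of such
points $\eps x$ as $\eps\to0$ lies in $\Cone$. By \eqref{TermEq}, these terms
together contribute $O(\eps^{-d/2}e^{(S(\xi)-\eta/2)/\eps})$.

On the other hand, the term at a lattice point nearest to $\xi/\eps$ is non-zero
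by Lemma \ref{SaddleLem}, and equals $e^{(S(\xi)+o(1))/\eps}$. So for each
$\delta>0$, the series $F_{B,u}$ is asymptotic to its part over
$|\eps x-\xi|<\delta$.

We next compare the terms in that region. If $\eps m\to y$ and $a$ is fixed, then
\begin{equation}\label{ShiftEq}
\frac{(q^b;q^b)_m}{(q^b;q^b)_{m+a}}\to e^{a\Lambda'(by)},\qquad
\frac{(-q^{b(m+a)};q^b)_\infty}{(-q^{bm};q^b)_\infty}\to e^{a\Gamma'(by)}.
\end{equation}
The first limit holds for $y>0$ and $a\in\Z$, the quotient being a product of
$|a|$ factors. The second holds for all real $y$ and $a$. Indeed, by the mean
value theorem, the logarithm of the quotient is $-a$ times a Riemann sum for
$\int_{by}^\infty\Gamma''=-\Gamma'(by)$, and $\Gamma''$ is monotone.

Let $\gamma_i$ be the value of $\partial\Sigma/\partial y_i$ at
$(\ell_1(\xi),\ldots,\ell_K(\xi))$, and define
\[
\lambda(B,u)=-B\cdot\xi+\sum_{i=1}^K\gamma_iu_i.
\]
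By \eqref{ShiftEq}, $w_{B,u}(x)/w_{0,0}(x)\to e^{\lambda(B,u)}$ whenever
$\eps\to0$ and $\eps x\to\xi$. All the terms are non-negative and $\delta$ is
arbitrary, so the first assertion follows.

Finally, $\xi$ is an interior maximum, and so $\nabla S(\xi)=0$. Since
$\nabla Q(\xi)\cdot x=\nabla Q(x)\cdot\xi$, this says that $\lambda$ vanishes on
all the vectors $(\nabla Q(x),\ell_1(x),\ldots,\ell_K(x))$ with $x\in\Q^d$. These
form a subspace of dimension $d$, because $Q$ is positive definite. Hence
$\dim V\le K$.
\end{proof}

\section{Counting the factors}\label{CountSec}

\subsection{Cyclotomic units}

For $1\le j<n$, set
\[
\sigma_n(j)=\log\frac{\sin(\pi j/n)}{\sin(\pi/n)}.
\]
Then $\sigma_n(1)=0$ and $\sigma_n(j)=\sigma_n(n-j)$. By Lemma \ref{CharLem},
\begin{equation}\label{DimEq}
\lim_{q\to1^-}\log\bigl(\chi^{p,p'}_{r,s}/\chi^{p,p'}_{1,1}\bigr)
=\sigma_p(r)+\sigma_{p'}(s).
\end{equation}

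\begin{lemma}\label{UnitLem}
For coprime $p,p'\ge3$, the numbers $\sigma_p(r)$ and $\sigma_{p'}(s)$ span a
space of dimension at least $\frac12(\varphi(p)+\varphi(p'))-2$ over $\Q$. If $p$
and $p'$ are prime, those with $1<r<p/2$ and $1<s<p'/2$ are linearly independent.
\end{lemma}

\begin{proof}
We use Ramachandra's theorem \cite[Theorem~8.3]{washington}. Let
$n\not\equiv2\pmod4$, and let $m$ run over the divisors of $n$ with $m<n$ and
$\gcd(m,n/m)=1$. The theorem states that the $\frac12\varphi(n)-1$ numbers
\[
\prod_m\frac{\sin(\pi am/n)}{\sin(\pi m/n)}\qquad(1<a<n/2,\ \gcd(a,n)=1)
\]
are multiplicatively independent units of the field $\Q(\cos(2\pi/n))$. The
logarithms of their absolute values lie in the span of the $\sigma_n(j)$. If
$n\equiv2\pmod4$, we use the units for $n/2$, noting that
$\varphi(n/2)=\varphi(n)$.

The cyclotomic fields of conductors $p$ and $p'$ intersect in $\Q$, whose only
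units are $\pm1$. So the units for $p$ and for $p'$ are jointly independent,
which proves the first statement. For primes, the numbers in the second statement
span the whole space, and there are exactly
$\frac12(\varphi(p)+\varphi(p'))-2$ of them.
\end{proof}

\subsection{The least size}

\begin{proof}[Proof of Theorem \ref{SizeThrm}]
1. The sums in \eqref{MainEq} are members of one frame, which has $h+k-1$ factors
of type (F) and one of type (E). The latter has $b=2p$, linear form $N_k$ and
shift $(p+r)/2p$. The form in (R1) is $\sum M_j^2+2p\sum N_j^2-pN_k^2$, which is
positive definite. Any point with $M_1>\cdots>M_h>0$ and $N_1>\cdots>N_k$
verifies (R2), and (R3) holds because there is no factor of type (G). The sums in
\eqref{ThreeEq} likewise lie in a regular frame of size $h=D$.

By the second limit in \eqref{ShiftEq}, with $m=0$,
\[
(-q^r,-q^{2p-r};q^{2p})_\infty\sim\tfrac12(-1;q^{2p})_\infty^2.
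\]
Thus the prefactors are asymptotic to a function $\Pi$ that does not depend on
$r$ or $s$.

2. If a regular frame of size $K$ represents $\mathcal M^{p,p'}$, then
\eqref{DimEq} and Lemma \ref{RatioLem} show that $V$ contains each
$\sigma_p(r)+\sigma_{p'}(s)$. Taking $s=1$ or $r=1$, it contains each
$\sigma_p(r)$ and each $\sigma_{p'}(s)$. Now use Lemma \ref{UnitLem} and
$\dim V\le K$.

3. For primes, the bounds in the first two parts agree. Suppose that each
character is $f_{Q,B,b}$, with $Q$ and $b$ fixed and of rank $d$. These series
are the members $F_{B,0}$ of a regular frame. As in the second part, the map
$B\mapsto\lambda(B,0)$ on $\Q^d$ has rank at least $D$. If $d\le D$, this map is
therefore injective.

By \eqref{DimEq}, $\chi^{p,p'}_{p-1,1}\sim\chi^{p,p'}_{1,1}$. Injectivity would
force these two characters to have the same $B$, and hence to be equal. But by
\eqref{BosEq}, the coefficient of $q$ is $1$ in the first and $0$ in the second.
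Thus $d\ge D+1$. The upper bound is Theorem \ref{NahmThrm}(1).
\end{proof}

\subsection{The Takahashi labels}

Let $p$ and $p'$ be as in Theorem \ref{TakThrm}. We recall what is needed from
\cite[\S1]{welsh}. If $p'/p$ has continued fraction $[c_0,\ldots,c_\nu]$, put
$t_j=c_0+\cdots+c_{j-1}-1$, $t=c_0+\cdots+c_\nu-2$ and
$J=\{t_2,\ldots,t_\nu\}$.

Welsh's forms are sums over $n_1,\ldots,n_{t_1}$, and over
$m_{t_1+1},\ldots,m_{t-1}$ of prescribed parities. Set $m_t=0$. There are factors
of type (F) for $n_1,\ldots,n_{t_1}$ and $m_{t_1+1}$. For each $j$ with
$t_1+2\le j<t$ there is a factor of type (G), whose linear forms are $m_j$ and
\begin{equation}\label{MNEq}
n_j=\begin{cases}
\frac12(m_{j-1}-m_j-m_{j+1})&\text{if }j\in J;\\[1mm]
\frac12(m_{j-1}-2m_j+m_{j+1})&\text{otherwise.}
\end{cases}
\end{equation}
The quadratic form is
\begin{equation}\label{WelshQEq}
\sum_{i=1}^{t_1}\bigl(n_i+\cdots+n_{t_1}+\tfrac12m_{t_1+1}\bigr)^2
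+\tfrac14m_{t_1+1}^2+\tfrac14\sum_{j=t_1+1}^{t-1}\mu_j^2,
\end{equation}
where $\mu_j=m_{j+1}$ if $j\in J$, and $\mu_j=m_j-m_{j+1}$ otherwise. In the
coordinates $n_1,\ldots,n_{t_1}$ and $m_j/2$, these data constitute \emph{Welsh's
frame}. Each of his fundamental fermionic forms is a power of $q$ times one of
its members.

\begin{lemma}\label{WelshLem}
Welsh's frame is regular, and its size is $2t-t_1-3$.
\end{lemma}

\begin{proof}
The size is $(t_1+1)+2(t-t_1-2)$. If \eqref{WelshQEq} vanishes, then
$m_{t_1+1}=0$, each later $m_j$ vanishes in turn, and so does each $n_i$. This
gives (R1). For (R2), take $n_i=1$ for $i\le t_1$, and $m_j=3^{t-j}$ for
$t_1<j<t$.

On $\Cone$, downward induction using \eqref{MNEq} shows that
$m_{t_1+1}\ge\cdots\ge m_t=0$. If (R3) fails at a point, there is a least
$j\ge t_1+2$ with $m_j=n_j=0$, and for this $j$ we have $m_{j-1}>0$. But then
$m_{j+1}=0$, and \eqref{MNEq} gives $n_j=m_{j-1}/2>0$. This contradiction proves
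(R3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{TakThrm}]
Let $r\in\tT\cup\tT'$ and $s\in\T\cup\T'$. Then each of the two trees of
\cite{welsh} has one leaf. The main theorem of \cite{welsh} thus states that
$\chi^{p,p'}_{r,s}$ is one fundamental fermionic form, to which a character
$\chi^{\hat p,\hat p'}_{\hat r,\hat s}$ with $\hat p\hat p'<pp'$ is possibly
added. The latter is $o(\chi^{p,p'}_{r,s})$ by Lemma \ref{CharLem}, whose proof
also holds for $\hat p=2$. This proves sufficiency.

By \eqref{DimEq}, the space $V$ of Welsh's frame therefore contains $\sigma_p(r)$
for $r\in\tT$, and $\sigma_{p'}(s)$ for $s\in\T$. Here $|\T|=t$ and
$|\tT|=t-t_1-1$, and both sets contain $1$. The hypothesis
$p'\not\equiv\pm1\pmod p$ ensures that $\T\cap\T'$ and $\tT\cap\tT'$ are empty
\cite[\S1.5]{welsh}. So, after omitting $r=1$ and $s=1$, Lemma \ref{UnitLem}
shows that these are $2t-t_1-3$ linearly independent elements of $V$. By Lemmas
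\ref{RatioLem} and \ref{WelshLem}, they form a basis of $V$.

If any $\chi^{p,p'}_{r,s}$ is asymptotic to a member of the frame, then
$\sigma_p(r)+\sigma_{p'}(s)\in V$. The independence in Lemma \ref{UnitLem} now
forces $r\in\tT\cup\tT'$ and $s\in\T\cup\T'$.
\end{proof}

\section{Discussion}\label{DiscSec}

Every minimal model has a family of identities of Andrews--Gordon type, with one
sum for each character and one quadratic form for the model. Section
\ref{CountSec} explains why the trees of \cite{welsh} arise. A frame built from a
short continued fraction has too few factors to produce all the quantum
dimensions as monomials in its saddle point, and the remaining ones must be
assembled as sums.

Three questions are not settled here. First, we do not know whether each
$\chi^{p,p'}_{r,s}$ is an ordinary Nahm sum in base $q$ itself.
Theorem \ref{NahmThrm} gives base $q^{\min\{p,p'\}}$. Second, for composite $p$
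or $p'$ the least size of a regular frame is only located between
$\frac12(\varphi(p)+\varphi(p'))-2$ and $D$, and for primes the least Nahm rank
is only located between $D+1$ and $D+4$. Third, our proof works directly with the
characters. It gives no counterpart of Welsh's expressions for the finitized
characters $\chi^{p,p'}_{a,b,c}(L)$.

\appendix

\section{Examples}\label{ExSec}

\subsection{Example 1}

For $(p,p')=(3,5)$ we have $h=0$ and $k=1$, and \eqref{MainEq} gives
\[
\chi^{3,5}_{1,2}=\frac{(-q,-q^5;q^6)_\infty}{(q^3;q^3)_\infty}
\sum_{N\in\Z}q^{6N^2+2N}(-q^{4+6N};q^6)_\infty.
\]
Modulo $q^{10}$, the prefactor is $1+q+q^3+q^4+q^5+3q^6+3q^7+2q^8+4q^9$ and the
sum is $1+q^2+2q^4+q^6+2q^8$. Their product is
\[
1+q+q^2+2q^3+3q^4+4q^5+5q^6+7q^7+9q^8+12q^9,
\]
in agreement with $(1-q^2-q^6+\cdots)/(q)_\infty$.

\subsection{Example 2}

For $(p,p')=(5,13)$, the continued fraction is $[2,1,1,2]$, so that
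$\T=\{1,2,3,5\}$ and $\tT=\{1,2\}$. Welsh's frame has size $4$. By
Theorem \ref{TakThrm}, none of its members gives a character with
$s\in\{4,6,7,9\}$. By Theorem \ref{SizeThrm}, the least size of a regular frame
that represents the model is $6$. Expression \eqref{MainEq} attains it, giving
for instance
\[
\chi^{5,13}_{1,4}=\frac{(-q,-q^9;q^{10})_\infty}{(q^5;q^5)_\infty}
\sum_{\substack{M\ge0\\ \bN\in\Z^5}}
\frac{q^{M^2+M-10N_1+\sum_{j=1}^5(10N_j^2+2N_j)}\,(-q^{6+10N_5};q^{10})_\infty}
{(q)_M\prod_{j=1}^4(q^{10};q^{10})_{N_j-N_{j+1}}}.
\]

\end{document}
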